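# Spatial pattern formation in external noise: the exact threshold in weak noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multicomponent reaction–diffusion system near a Turing point is studied in weak, spatially correlated multiplicative noise of intensity $\theta$. A closed dispersion equation is obtained for the growth rate of a single realization in an unbounded medium. In three or more dimensions its root is proved to equal this rate exactly, with probability one. In two dimensions the error is at most $e^{-c/\theta}$, so the equation is correct to all orders in $\theta$. The root exceeds the largest increment of the averaged amplitudes, which therefore do not determine the onset of patterns. With the same accuracy, its sign decides the stability of the homogeneous state of the nonlinear system.

**Keywords:** stochastic reaction–diffusion system, multiplicative noise, Turing instability, Lyapunov exponent

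## I. Introduction

Fluctuations of the environment move the point at which a homogeneous medium begins to form patterns [1–3]. This point is hard to locate because, in multiplicative noise, the mean of a perturbation, its root mean square and a single realization can grow at different rates. The first two follow from closed moment equations, but an experiment shows the third.

One approach uses averaged amplitudes. Kurushina, Maximov and Romanovskii [1] eliminated the stable modes of a reaction–diffusion system and derived a dispersion equation for the mean amplitudes of the unstable modes, to second order in the noise intensity. They used it to predict the shift of the ordering transition. A mean-field treatment followed in [4].

Another approach uses second moments. For the Swift–Hohenberg equation, the structure function gives a first-order shift [2,3]. Becker and Kramer [5], whose work is the closest to the present one, kept the coupling between modes in the second-moment equation and found a correction of second order. They stressed that moment thresholds generally differ from the threshold of the nonlinear equation, and estimated the latter from the first two moments. Drolet and Viñals [6] treated one-dimensional models perturbatively.

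Rigorous results on individual realizations are available for spatially uniform noise [7], for finitely many critical modes [8], and for systems on a fixed torus [9]. They do not cover an unbounded isotropic medium, where a whole sphere of modes becomes critical and there is neither a spectral gap nor a maximum principle.

Several ideas used below come from other fields. The second moment is governed by a weakly bound state of Cooper type [10]. Square-integrable martingales are a standard tool for directed polymers [11], for which exponentially small corrections in two dimensions are also known [12]. For polymers with complex weights on trees, there is a phase in which the second moment determines typical growth [13]. Grouping collisions into channels goes back to Faddeev and has been applied to moments of the stochastic heat equation [14].

The purpose of this paper is to determine the growth rate of a single realization without eliminating modes or truncating moments. The main result, Theorem 2, states that in weak noise this rate equals the mean-square rate for $d\ge3$ and is exponentially close to it for $d=2$. To my knowledge, this has not been shown before for a pattern-forming system. Theorem 1 gives the equation for the rate, and Theorem 3 carries the threshold over to the nonlinear system.

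## II. Stochastic equations for the mode amplitudes

Let $q(t,x)\in\mathbb R^n$, with $x\in\mathbb R^d$ and $d\ge2$, be the deviation from a homogeneous stationary state. In the limit of short correlation time, also used in the theory of [1], it obeys the Itô equation

$$dq=[D\nabla^2q+P(q)]\,dt+\sqrt\theta\sum_{j=1}^mP_j(q)\,dW_j. \tag{1}$$

Here $D$ is diagonal with positive entries, and any Stratonovich correction is included in $P$. The $W_j$ are independent centered Gaussian fields with

$$\mathbb E\,W_j(t,x)W_j(t',x')=\min(t,t')\,\Phi_j(x-x'),\qquad \Phi_j(x)=\int g_j(p)e^{ip\cdot x}dp .$$

The functions $P,P_j$ vanish at $q=0$ and have bounded first and second derivatives. Thus the noise preserves the homogeneous state, which is the case $p^{(0)}=0$ of [1].

Put $A=P'(0)$, $B_j=P_j'(0)$ and $L=A+D\nabla^2$. The linearized equation is

$$du=Lu\,dt+\sqrt\theta\sum_jB_ju\,dW_j. \tag{2}$$

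Its mode amplitudes $\hat u(k)$, defined by the unitary Fourier transform, evolve under $L(k)=A-|k|^2D$ and are coupled by the noise.

We write $\|\cdot\|$ for the $L^2$ norm. Equations (1) and (2) define continuous strong Markov processes in $L^2$ [15]. Both satisfy the standard energy estimate

$$\mathbb E\Big[\sup_{t\le T}\|q_t\|^l+\Big(\int_0^T\|\nabla q_t\|^2dt\Big)^{l/2}\Big]\le Ce^{CT}\|q_0\|^l,\qquad 2\le l\le4. \tag{3}$$

We make three assumptions.

**(A1) Turing point.** The pair $(A,D)$ lies in a sufficiently small fixed neighborhood of a pair $(A_0,D_0)$ with the following property. All eigenvalues of $A_0-|k|^2D_0$ have negative real parts, except that one algebraically simple eigenvalue reaches zero, as a nondegenerate maximum in $|k|$, at a single value $|k|>0$.

For $L(k)$, denote this eigenvalue by $\lambda(k)$, and its right and left eigenvectors by $r(k)$ and $\ell(k)$, with $\ell\cdot r=1$. Let its maximum $\lambda_*$ be attained at $|k|=k_c$. Put

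$$\kappa=\kappa(k)=|k|-k_c,\qquad h(\kappa)=\lambda_*-\lambda(k)=\nu\kappa^2+O(\kappa^3),\quad \nu>0.$$

Eigenvectors without an argument are taken at $|k|=k_c$. For a small fixed $\kappa_0$,

$$e^{(L(k)-\lambda_*)\tau}=e^{-h\tau}r(k)\ell(k)^T+O(e^{-c\tau})\quad(|\kappa|\le\kappa_0),\qquad
|e^{(L(k)-\lambda_*)\tau}|\le Ce^{-c\kappa^2\tau}\quad(\text{all }k). \tag{4}$$

The second bound follows from the first near the critical sphere, from compactness at other bounded $k$, and from $D>0$ at large $k$.

**(A2) Noise spectrum.** Write $\langle p\rangle=(1+|p|^2)^{1/2}$. The $g_j$ are smooth and radial. For some $a>d$ they satisfy $g_j\ge c\langle p\rangle^{-a}$ and $|\nabla^ig_j|\le C\langle p\rangle^{-a}$ for $0\le i\le4$.

The exponential correlation functions of [1] have this property with $a=d+1$.

**(A3) Coupling.** At the Turing point, $B_jr\ne0$ for some $j$. Moreover, if $\ell\cdot B_jb=0$ for all $j$, then $B_jb=0$ for all $j$.

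The second condition is automatic for the general two-component model of [1]. There each $B_j$ has one nonzero row, and $\ell_1\ell_2\neq0$ because $A_{12}A_{21}\neq0$ at a Turing point. By continuity, (A3) gives

$$\sum_j|\ell(k)\cdot B_jb|^2\asymp\sum_j|B_jb|^2,\qquad |\kappa|\le\kappa_0,\quad b\in\mathbb C^n. \tag{5}$$

Throughout, $0<\theta\le\theta_0$ with $\theta_0$ small. Except in Sec. V A, the positive constants $c,C$ and those in $\asymp$ are independent of $\theta$, of $(A,D)$ and of the initial data.

We call $u_0\in L^2$ *coupled* unless $B_je^{Lt}u_0=0$ for all $j$ and $t$. In the excluded case the solution never feels the noise.

For $n=2$ every $u_0\ne0$ is coupled. Otherwise the common kernel of the $B_j$ would be a line invariant under $L(k)$ for more than one value of $|k|$, and hence under both $A$ and $D$. This is impossible, since $D$ is not scalar and $A_{12}A_{21}\ne0$.

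## III. Statistical averaging and the dispersion equation

Averaging (2) gives $\mathbb E\hat u_t(k)=e^{L(k)t}\hat u_0(k)$. The largest increment of the averaged amplitudes is therefore exactly $\lambda_*$.

To average quadratic quantities, take $z>\lambda_*$ and a radial function $F(k)$ whose values are real symmetric matrices. Define

$$Q(k)=\int_0^\infty e^{-2z\tau}e^{L(k)^T\tau}F(k)e^{L(k)\tau}d\tau,\qquad
(\mathcal T_zF)(k)=\theta\sum_j\int g_j(p)\,B_j^TQ(k+p)B_j\,dp. \tag{6}$$

The operator $\mathcal T_z$ acts on the space with norm $\sup_k\langle k\rangle^a(|F|+|\nabla F|+|\nabla^2F|)$. Our dispersion equation is

$$\boxed{\ \text{spectral radius of }\mathcal T_\gamma=1.\ } \tag{7}$$

Write $z=\lambda_*+\delta^2$ with $\delta>0$, and put $S_j(k)=\int_{|k'|=k_c}g_j(k'-k)\,dS(k')$. Then $S_j(k)\asymp\langle k\rangle^{-a}$. Appendix A shows that for small $\delta$ and $F$ of unit norm,

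$$\int g_j(p)Q(k+p)\,dp=\frac{\pi\,[r\cdot F(k_c)r]}{2\delta\sqrt\nu}\,S_j(k)\,\ell\ell^T+O(1), \tag{8}$$

with the remainder measured in the same norm.

Thus $(\delta/\theta)\mathcal T_z$ differs by $O(\delta)$ from an operator of rank one, whose nonzero eigenvalue is

$$\sigma=\frac{\pi}{2\sqrt\nu}\sum_j(\ell\cdot B_jr)^2S_j(k_c)>0. \tag{9}$$

For $\delta$ below a fixed $\delta_0$, perturbation theory shows that the spectral radius of $\mathcal T_z$ is a simple eigenvalue $(\theta/\delta)(\sigma+O(\delta))$, continuous in $\delta$. For $\delta\ge\delta_0$, (4) gives $\|\mathcal T_z\|\le C\theta<1$. Hence (7) has a root, and every root has $\delta=\sigma\theta+O(\theta^2)$.

Fix a root $\gamma=\lambda_*+\delta^2$. Take the eigenfunction $F=\mathcal T_\gamma F$ normalized by $r\cdot F(k_c)r=1$; its norm is bounded uniformly in $\theta$. Let $Q$ be given by (6), and write

$$|b|_{F(k)}^2=\bar b\cdot F(k)b,\qquad |b|_{Q(k)}^2=\bar b\cdot Q(k)b,\qquad E_\tau(k)=e^{(L(k)-\gamma)\tau}.$$

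Insert (8) into $F=\mathcal T_\gamma F$. The remainder contributes $O(\theta)\langle k\rangle^{-a}\sum_j|B_jb|^2$ to $|b|_{F(k)}^2$, so by (5) the leading term dominates. Together with (4), this shows that $F$ and $Q$ are nonnegative and that

$$|b|^2_{F(k)}\asymp\langle k\rangle^{-a}\sum_j|B_jb|^2,\qquad |b|^2_{Q(k)}\le\frac{C\langle k\rangle^{-a}}{\delta^2+\kappa^2}\,|b|^2. \tag{10}$$

Definition (6) now reads

$$|b|_{Q(k)}^2=\int_0^\infty|E_\tau(k)b|^2_{F(k)}d\tau,\qquad
|b|^2_{F(k)}=\theta\sum_j\int g_j(p)\,|B_jb|^2_{Q(k+p)}dp. \tag{11}$$

As the order parameter we take

$$M_t=e^{-2\gamma t}\|u_t\|_Q^2,\qquad \|u\|_Q^2=\int|\hat u(k)|^2_{Q(k)}dk\le C\delta^{-2}\|u\|^2.$$

Its weight is concentrated within a distance of order $\theta$ from the critical sphere. By (10) and (11), $M_0>0$ exactly when $u_0$ is coupled.

Since $(L-\gamma)^TQ+Q(L-\gamma)=-F$, the drift of $M_t$ cancels the Itô term. So $M_t$ is a continuous nonnegative martingale:

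$$dM_t=2\sqrt\theta\,e^{-2\gamma t}\sum_j\int(Qu_t)\cdot(B_ju_t)\,dW_j\,dx. \tag{12}$$

Appendix B proves two smoothing estimates:

$$|E_{1/2}(k)b|_{Q(k)}\le Ce^{-c|k|^2}|b|_{Q(k)},\qquad \mathbb E\|u_1-e^Lu_0\|^4\le CM_0^2. \tag{13}$$

For integer $T$, the difference $u_T-e^{LT}u_0$ is the sum over $0\le i<T$ of the orthogonal martingale differences $e^{L(T-1-i)}(u_{i+1}-e^Lu_i)$. Therefore

$$\mathbb E\|u_T-e^{LT}u_0\|^2\le C\sum_{i<T}e^{2\lambda_*(T-i)+2\gamma i}M_0\le C\delta^{-2}e^{2\gamma T}M_0. \tag{14}$$

Intermediate times are controlled by (3). In the other direction, $\mathbb E\|u_t\|^2\ge c\delta^2e^{2\gamma t}M_0$. Every root of (7) thus equals the mean-square growth rate, so the root is unique. We have proved the following.

**Theorem 1.** *Under (A1)–(A3) and for $0<\theta\le\theta_0$, Eq. (7) has exactly one root $\gamma>\lambda_*$, and*

$$\gamma=\lambda_*+\sigma^2\theta^2+O(\theta^3).$$

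*For every coupled $u_0$, $\lim_{t\to\infty}(2t)^{-1}\ln\mathbb E\|u_t\|^2=\gamma$.*

The term $\sigma^2\theta^2$ is the multicomponent counterpart of the second-moment correction in [5]. It remains to show that this growth is typical and is not produced by rare realizations.

## IV. Fluctuations of the order parameter

We bound $\mathbb EM_t^2$, which involves four copies of the field. The copies can be divided into two pairs in three ways. The proof shows that each change of pairing costs a small factor.

Describe a mode by a state $(k,b)\in\mathbb R^d\times\mathbb C^n$.

- A *flight* of duration $\tau$ replaces $b$ by $E_\tau(k)b$.
- A *kick* $(j,p)$ replaces $(k,b)$ by $(k+p,B_jb)$. At time $t'$ it carries the measure $\theta g_j(p)\,dp\,dt'$.
- With several copies, each kick acts on one pair. It gives $(j,p)$ to one member and $(j,-p)$ to the other, and its measure is counted once.

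A *history* on $[0,t]$ is a finite sequence of kicks separated by flights. Let $[\,\cdot\,]_t$ denote the integral of a function of the final states over all histories. The seminorms $|b|_Q$ and $|b|_F$ are always taken at the current wave vector.

For one copy, (11) gives

$$|b|_{Q(k)}^2=|E_t(k)b|^2_{Q(k)}+\theta\sum_j\int_0^t\!\!\int g_j(p)\,|B_jE_\tau(k)b|^2_{Q(k+p)}\,dp\,d\tau .$$

Iterating, with a remainder of order $(Ct)^N/N!$ after $N$ steps, we obtain

$$[\,|b|_Q^2\,]_t=|b|_Q^2. \tag{15}$$

### A. Two copies

For two copies, $K=k_1+k_2$ is conserved. By (11), the functions

$$f_i(j,p,\tau)=\theta g_j(p)\,\frac{|E_\tau(k_i')B_jb_i|^2_{F(k_i')}}{|b_i|^2_{F(k_i)}},\qquad k_1'=k_1+p,\quad k_2'=k_2-p,$$

are probability densities in $(j,p,\tau)$. If $|b_i|_F=0$, every kick annihilates $b_i$ by (10), so this case contributes nothing.

Fix $0\le\eta\le\delta^2$ and put

$$w(K)=1+\frac{\delta^2}{|K|^2+\eta}.$$

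**Lemma 1.** $\displaystyle\sum_j\iint e^{-\eta\tau}\sqrt{f_1f_2}\,d\tau\,dp\le1-c/w(K)$.

*Proof.* Let $\Omega$ be the set of $p$ for which

$$\delta/2\le\kappa(k_1')\le\delta,\qquad -K\cdot k_1'\ge|K||k_1'|/2 .$$

Its volume is at least $c\delta$. On it, $|k_2'|=|k_1'-K|\ge|k_1'|+|K|/2$.

Fix $j$ and $p\in\Omega$. Put $T=\delta^{-2}$, and let $U$ be the shift $Uf(\tau)=f(\tau+T)$, a contraction on $L^1(0,\infty)$. Let $\chi_i$ be the characteristic polynomial of $E_T(k_i')\otimes E_T(k_i')$. Since $f_i$ is linear in $E_\tau\otimes E_\tau$, the Cayley–Hamilton theorem gives $\chi_i(U)f_i=0$.

If $\kappa(k_i')\le\kappa_0$, one root of $\chi_i$ is

$$\xi_i=\exp[-2-2h(\kappa(k_i'))/\delta^2].$$

Otherwise put $\xi_i=0$. All remaining roots have modulus at most $e^{-cT}$. Since $h'(\kappa)\asymp\kappa$ for $0<\kappa\le\kappa_0$,

$$\xi_1\ge c,\qquad \xi_1-\xi_2\ge c\min(1,|K|/\delta).$$

Write $\chi_1(X)=(X-\xi_1)\tilde\chi(X)$. The operator $\tilde\chi(U)$ removes all of $f_1$ except its slowest exponential,

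$$f^0=\theta g_j(p)\,e^{-2(\delta^2+h)\tau}\,|\ell\cdot B_jb_1|^2\,|r|_F^2\big/|b_1|^2_{F(k_1)},$$

where $h$, $\ell$ and $|r|_F$ are taken at $k_1'$. Consequently we have the exact identities

$$\chi_2(U)\tilde\chi(U)(f_1-f_2)=\chi_2(\xi_1)\tilde\chi(\xi_1)f^0,\qquad \tilde\chi(U)Uf_1=\xi_1\tilde\chi(\xi_1)f^0.$$

The polynomials have bounded coefficients, while $|\tilde\chi(\xi_1)|\ge c$ and $|\chi_2(\xi_1)|\ge c(\xi_1-\xi_2)$. Also $g_j(p)\asymp\langle k_1\rangle^{-a}$ on $\Omega$, so (5) and (10) give

$$\sum_j\int f^0d\tau\ge c\theta/\delta^2\ge c/\delta .$$

Take $L^1$ norms in the two identities, sum over $j$ and integrate over $\Omega$. This yields

$$\|f_1-f_2\|_{L^1}\ge c\min(1,|K|/\delta),\qquad \sum_j\iint_{\tau>T}f_1\ge c .$$

The expression in the lemma is at most $1-\frac18\|f_1-f_2\|_{L^1}^2$, by the Cauchy–Schwarz inequality applied to $(\sqrt{f_1}-\sqrt{f_2})(\sqrt{f_1}+\sqrt{f_2})$. It is also at most $\frac12+\frac12\sum_j\iint e^{-\eta\tau}f_1\le1-c\eta/\delta^2$. The smaller of these bounds proves the lemma. ∎

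Two estimates for a pair follow:

$$[\,|b_1|_Q|b_2|_Q\,]_t\le|b_1|_Q|b_2|_Q, \tag{16}$$

$$\int_0^\infty e^{-\eta t}[\,|b_1|_F|b_2|_F\,]_t\,dt\le Cw(K)\,|b_1|_Q|b_2|_Q. \tag{17}$$

The first is (15) combined with the Cauchy–Schwarz inequality.

For the second, consider histories with $N$ kicks. Integrate over each kick and the flight after it, starting from the last. Lemma 1 gives the factor $(1-c/w)^N$. By (11), the initial flight contributes at most $|b_1|_Q|b_2|_Q$. Summing over $N$ gives (17).

Next we estimate the last kick before a change of pairing. Put $\bar f_i=\int f_i\,d\tau$. By (10),

$$\bar f_i(j,p)=\theta g_j(p)\frac{|B_jb_i|^2_{Q(k_i')}}{|b_i|^2_{F(k_i)}}
\le C\delta\,\frac{\langle p\rangle^{-a}+\langle k_i'\rangle^{-a}}{\delta^2+\kappa(k_i')^2}\le\frac C\delta. \tag{18}$$

For a large number $R$, define

$$\Psi(K)=1+\frac{R^9\delta^2}{|K|^2+\eta},\qquad J=\int_{|K|\le1}\frac{dK}{|K|^2+\eta}.$$

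**Lemma 2.** *Suppose that*

$$R\delta\le k_c/2,\qquad R^{10}(\delta^2+\delta J)\le1. \tag{19}$$

*Then for all $y\in\mathbb R^d$, with $C$ independent of $R$,*

$$w(K)\sum_j\int\sqrt{\bar f_1\bar f_2}\;\Psi(y+p)\,dp\le CR^{-1/2}\,\Psi(K).$$

*Proof.* The part $\Psi-1$ contributes at most $R^9\delta^2(CJ/\delta+1)\le C/R$ to the sum of integrals. Here we used (18) for $|y+p|\le1$ and normalization elsewhere. The remaining part is $I=\sum_j\int\sqrt{\bar f_1\bar f_2}\,dp\le1$.

If $|K|\le R^4\delta$, then $w/\Psi\le3/R$, and the claim follows.

If $|K|>R^4\delta$, we use $w\le\Psi$ and show that $I\le CR^{-1/2}$. By (18), the mass of $\bar f_i$ outside the shell $|\kappa(k_i')|\le R\delta$ is at most $C/R$. The complement of the intersection of the two shells therefore contributes at most $CR^{-1/2}$.

Inside the intersection, for fixed $|k_1'|$, the cosine of the angle between $k_1'$ and $K$ lies in an interval of length $CR\delta/|K|\le CR^{-3}$. Because $d\ge2$, such directions have measure at most $CR^{-3/2}$. The intersection has volume at most $C\delta R^{-1/2}$, and (18) completes the proof. ∎

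### B. Four copies

By (12),

$$\mathbb EM_t^2=M_0^2+\int_0^te^{-4\gamma t'}\,\mathbb E\,\mathcal O(u_{t'},u_{t'},u_{t'},u_{t'})\,dt'.$$

The integrand is nonnegative, and $\mathcal O$ is the bounded four-linear form on $L^2$ given by

$$\mathcal O(\varphi_1,\dots,\varphi_4)=4\theta\sum_j\int_\Sigma g_j(k_1+k_2)\,[b_2\cdot Q(k_2)B_jb_1]\,[b_4\cdot Q(k_4)B_jb_3].$$

Here $b_i=\hat\varphi_i(k_i)$, and $\Sigma$ is the set $k_1+\dots+k_4=0$ with measure $dk_1dk_2dk_3$.

Apply the Cauchy–Schwarz inequality to both brackets. Then use (18) with $p=-k_1-k_2$ for copy 1 and $p=-k_3-k_4$ for copy 3. This gives

$$|\mathcal O|\le\frac C\delta\int_\Sigma|b_1|_F|b_3|_F|b_2|_Q|b_4|_Q .$$

Now apply Itô's formula in $t'$ to $\mathcal O$ evaluated on four copies of $e^{L(t-t')}u_{t'}$, and iterate. The Itô term of each pair is a kick on that pair. Since $g_j\in L^1$, the $N$th term is of order $(Ct)^N/N!$, so we obtain a convergent sum over histories. Kicks preserve $\Sigma$ and its measure. Taking absolute values,

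$$\mathbb EM_t^2\le M_0^2+\frac{Ce^{\eta t}}\delta\int_\Sigma Z,\qquad
Z=\int_0^\infty e^{-\eta t'}[\,|b_1|_F|b_3|_F|b_2|_Q|b_4|_Q\,]_{t'}\,dt', \tag{20}$$

where the initial states are $(k_i,\hat u_0(k_i))$.

Each of the six pairs belongs to one of the three *channels* $12|34$, $13|24$ and $14|23$. On $\Sigma$, the two pairs of a channel $\alpha$ have opposite total wave vectors $\pm K_\alpha$. Kicks in that channel conserve $K_\alpha$.

Append to each history a terminal mark belonging to the pair $13$. Cut the resulting sequence into maximal runs belonging to one channel. Let $Z_\alpha^N$ be the part of $Z$ from histories with $N$ runs, the first of them in channel $\alpha$. We claim that, for a suitable fixed $R$ and arbitrary initial states on $\Sigma$,

$$Z_\alpha^N\le C_0\,2^{-N}\,\Psi(K_\alpha)\prod_{i=1}^4|b_i|_Q. \tag{21}$$

Within a run, the histories of the two pairs factorize. For $N=1$ the channel is $13|24$. Applying (17) to the pair $13$ and (16) to the pair $24$ gives (21), since $w\le\Psi$.

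Assume (21) for $N$ and consider $N+1$ runs. There are two choices for the pair that receives the last kick of the first run, and two choices for the next channel $\alpha'$. Label that pair $12$.

Bound everything after this kick by (21). Each pair of $\alpha'$ contains exactly one of the copies 1 and 2. Hence, after the kick, $K_{\alpha'}=\pm(y+p)$ with $y$ independent of $p$. By Lemma 2, integration over the kick gives at most

$$C_02^{-N}\,CR^{-1/2}\,\frac{\Psi(K_\alpha)}{w(K_\alpha)}\,|b_1|_F|b_2|_F|b_3|_Q|b_4|_Q,$$

with the states taken just before the kick.

Integrate over the time of the kick and the earlier history, using (16) for the pair $34$ and (17) for the pair $12$. The factor $w(K_\alpha)$ cancels, and

$$Z_\alpha^{N+1}\le4CR^{-1/2}\,C_02^{-N}\,\Psi(K_\alpha)\prod_i|b_i|_Q .$$

Fix $R$ so that $4CR^{-1/2}\le1/2$. This proves (21), provided that (19) holds.

For $d\ge3$, $J$ is finite at $\eta=0$. For $d=2$, $J=\pi\ln(1+1/\eta)$. Since $\delta\asymp\theta$, both (19) and $\eta\le\delta^2$ hold for small $\theta$ if we take

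$$\eta=0\quad(d\ge3),\qquad \eta=e^{-c_0/\theta}\quad(d=2), \tag{22}$$

with a sufficiently small constant $c_0>0$.

Put $v(k)=|\hat u_0(k)|_{Q(k)}$ and $H(u_0)=\int\langle k\rangle^av^2dk$. By (19), $\Psi\le2$ outside the unit ball, and the integral of $\Psi-1$ over the ball is at most 1. Young's inequality and $a>d$ give

$$\int_\Sigma Z\le C\int\Psi(K)\,(v*v)(K)\,(v*v)(-K)\,dK\le C\big(\|v\|_{L^1}^2\|v\|^2+\|v\|^4\big)\le CH(u_0)^2.$$

Apply this bound and (20) starting from time 1. By (10) and (13),

$$H(u_1)\le CM_0+C\delta^{-2}\|u_1-e^Lu_0\|^2,\qquad \mathbb EH(u_1)^2\le C\delta^{-4}M_0^2 .$$

Also $M_1\le CH(u_1)$, and $\mathbb EM_t^2$ is nondecreasing in $t$. We arrive at an estimate that is uniform in the initial data:

$$\mathbb EM_t^2\le C\delta^{-5}e^{\eta t}M_0^2\qquad\text{for all }t\ge0,\ u_0\in L^2. \tag{23}$$

### C. Growth of a single realization

Let $M_0>0$ and $\eta T\le1$. Let $G$ be the event that $M_t>M_0/2$ throughout $[0,T]$. Optional stopping gives

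$$M_0\le M_0/2+(\mathbb EM_T^2)^{1/2}\,\mathbb P(G)^{1/2}.$$

By (23), $\mathbb P(G)\ge s$, where $s=c\delta^5\le1/2$.

This bound holds for every coupled initial state. The strong Markov property therefore bounds the probability of $i$ successive halvings before time $T$ by $(1-s)^i$. Hence $Y_T=\inf_{t\le T}M_t/M_0$ satisfies

$$\mathbb P(Y_T\le y)\le2y^s\quad(0<y\le1),\qquad \mathbb EY_T^{-s/2}\le3 .$$

For $d\ge3$, $T$ is arbitrary, so $\inf_tM_t>0$ almost surely. The limit of the martingale is then strictly positive.

For $d=2$, apply the bound on successive intervals of length $1/\eta$. In both cases,

$$\mathbb EY_t^{-s/2}\le3e^{s\Delta t},\qquad \Delta=\frac{\eta\ln3}{s}. \tag{24}$$

By (22), $\Delta=0$ for $d\ge3$ and $\Delta\le e^{-c/\theta}$ for $d=2$.

Chebyshev's inequality and the Borel–Cantelli lemma, applied to the monotone process $Y_t$, give $\liminf(2t)^{-1}\ln M_t\ge-\Delta$. Since $\|u_t\|\ge c\delta e^{\gamma t}M_t^{1/2}$, this bounds the growth rate from below.

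By (3) and (14), $\mathbb E\sup_{i\le t\le i+1}\|u_t\|^2=O(e^{2\gamma i})$. The same two tools then give the upper bound $\gamma$. This proves the main result.

**Theorem 2.** *Assume (A1)–(A3) and $0<\theta\le\theta_0$. Let $u_0\in L^2$ be coupled and let $\gamma$ be the root of (7). The following hold with probability one.*

*(a) If $d\ge3$, then $M_t$ tends to a finite, strictly positive limit, and*

$$\lim_{t\to\infty}\frac1t\ln\|u_t\|=\gamma .$$

*(b) If $d=2$, then*

$$\gamma-e^{-c/\theta}\le\liminf_{t\to\infty}\frac1t\ln\|u_t\|\le\limsup_{t\to\infty}\frac1t\ln\|u_t\|\le\gamma .$$

In particular, when $-\sigma^2\theta^2+C\theta^3<\lambda_*<0$, every averaged amplitude decays while almost every realization grows exponentially. The growing modes have random phases and cancel in the mean.

## V. Noise-induced transition in the nonlinear system

### A. General kinetics

In this subsection constants may depend on $\theta$ and on the kinetics. Let $q$ and $u$ solve (1) and (2) with the same initial data and noise.

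The nonlinear remainders of $P$ and $P_j$ are at most $C\min(|q|,|q|^2)\le C|q|^{1+1/d}$. The Gagliardo–Nirenberg inequality gives $\int|q|^{2+2/d}dx\le C\|\nabla q\|\,\|q\|^{1+2/d}$. Itô's formula for $\|q-u\|^2$, Gronwall's lemma and (3) then yield

$$\mathbb E\|q_T-u_T\|^2\le Ce^{CT}\|q_0\|^{2+2/d}. \tag{25}$$

**Theorem 3.** *Assume (A1)–(A3) and $0<\theta\le\theta_0$. For all sufficiently small $\rho>0$ the following hold.*

*(a) If $\gamma<0$, then with probability at least $1-C\|q_0\|^2/\rho^2$ the solution satisfies $\|q_t\|\le\rho$ for all $t$ and tends to zero exponentially.*

*(b) Suppose $\gamma>\Delta$, which for $d\ge3$ means $\gamma>0$. Let $q_0=\varepsilon\varphi$ with $\varphi$ coupled. Then for all sufficiently small $\varepsilon>0$,*

$$\mathbb P\Big(\sup_t\|q_t\|>\rho\Big)\ge1-C\rho^c,$$

*where $C,c$ do not depend on $\varepsilon$, $\varphi$ or $\rho$.*

*Proof.* (a) By (14), choose an integer $T$ with $\mathbb E\|u_T\|^2\le\|u_0\|^2/16$ for all $u_0$. By (25), $\mathbb E\|q_T\|^2\le\|q_0\|^2/4$ whenever $\|q_0\|\le\rho$.

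Iterate this bound while the solution stays in the ball of radius $\rho$. Together with (3), it shows that the inequality $\sup_{[iT,(i+1)T]}\|q_t\|^2\le2^{-i}\rho^2$ fails for the first time at step $i$ with probability at most $C2^{-i}\|q_0\|^2/\rho^2$. Sum over $i$.

(b) Since $\gamma-\lambda_*=\delta^2>\Delta$, we can choose $\gamma'$ with $\max(0,\lambda_*)<\gamma'<\gamma-\Delta$. Next choose $0<\varepsilon_1\le1/(4d)$ with $\lambda_*<(1-\varepsilon_1)\gamma'$.

Call a state *regular* if $0<\|q\|\le\|q\|_Q^{1-\varepsilon_1}$. The state $\varepsilon\varphi$ is regular for small $\varepsilon$.

Start from a regular state with small $X=\|q_0\|_Q$, and put $T=\lceil\varepsilon_2\ln(1/X)\rceil$. Consider the inequalities

$$\|u_T\|_Q\ge2Xe^{\gamma'T},\qquad \|u_T-e^{LT}q_0\|\le Xe^{(\gamma+1)T},\qquad \|q_T-u_T\|\le X .$$

By (24), (14) and (25), their probabilities of failure are at most $Ce^{-s(\gamma-\Delta-\gamma')T}$, $Ce^{-2T}$ and $Ce^{CT}X^{1/d}$, respectively. Fix $\varepsilon_2>0$ so small that the sum is at most $CX^c$ and $\varepsilon_2(\gamma+1)\le\varepsilon_1$.

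If all three inequalities hold and $X$ is small, then

$$\|q_T\|_Q\ge X^{1-\varepsilon_2\gamma'}\ge2X,$$

$$\|q_T\|\le CX^{1-\varepsilon_1-\varepsilon_2\lambda_*}+CX^{1-\varepsilon_2(\gamma+1)}\le X^{(1-\varepsilon_2\gamma')(1-\varepsilon_1)} .$$

Thus $q_T$ is again regular, and its $Q$-norm has at least doubled.

Repeat the step until it fails or the $Q$-norm exceeds $C\rho/\delta$, which implies $\|q\|>\rho$. Because $X$ at least doubles at each successful step, the conditional probabilities of failure sum to at most $C\rho^c$. ∎

### B. The Brusselator

Consider the Brusselator with

$$A=\begin{pmatrix}\mu-1+\theta/2&4\\-\mu&-4\end{pmatrix},\qquad D=\operatorname{diag}(1,4),\qquad B=\operatorname{diag}(1,0),\qquad \Phi(x)=e^{-k_f|x|}.$$

Here $\mu$ is the control parameter and $\theta/2$ is the Stratonovich correction. The noise multiplies a deviation from the stationary state, as in [7], but now depends on position. For Theorem 3 the kinetics are cut off far from the stationary state.

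For $\theta=0$ the Turing point is $\mu=4$. There

$$k_c=1,\quad r=(2,-1),\quad \ell=\tfrac13(2,1),\quad \nu=\tfrac83,\quad \partial\lambda_*/\partial\mu=\tfrac23,\quad \ell\cdot Br=\tfrac43 .$$

Assumptions (A1)–(A3) hold, and (9) gives $\sigma^2=8\pi^2S^2/27$ with $S=S_1(k_c)$.

Since $\det L(k)=4[(1-\theta/2+k^2)(1+k^2)-\mu k^2]$, the averaged amplitudes become unstable at

$$\mu_{\rm av}=\big(1+\sqrt{1-\theta/2}\big)^2=4-\theta-\theta^2/16+O(\theta^3).$$

By Theorems 1–3, the homogeneous state loses stability earlier, at

$$\mu_c=\mu_{\rm av}-\frac{4\pi^2}{9}S^2\theta^2+O(\theta^3).$$

The noise spectrum is $g(p)=\Gamma(\tfrac{d+1}2)\,k_f\,[\pi(k_f^2+|p|^2)]^{-(d+1)/2}$. Integrating it over the critical circle or sphere gives

$$S=\frac{2\,\mathbf E\big(4/(k_f^2+4)\big)}{\pi k_f\sqrt{k_f^2+4}}\quad(d=2),\qquad S=\frac4{\pi k_f(k_f^2+4)}\quad(d=3),$$

where $\mathbf E(y)=\int_0^{\pi/2}(1-y\sin^2\phi)^{1/2}d\phi$.

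For $d=3$ and $k_f=1$, the additional shift is $64\theta^2/225$. This is more than four times the second-order term obtained from the averaged amplitudes. All further corrections are contained in (7).

## VI. Conclusion

For multicomponent reaction–diffusion systems in weak multiplicative noise, the dispersion equation (7) gives the growth rate of almost every realization and the boundary of nonlinear stability. It is exact for $d\ge3$ and accurate to within $e^{-c/\theta}$ for $d=2$. A dispersion equation for averaged amplitudes, even if solved exactly, misplaces this boundary at order $\theta^2$.

The results concern square-integrable perturbations in an unbounded medium, with noise that is white in time and preserves the homogeneous state. If additive noise is included in (2), Theorem 2 applies to the difference of two solutions. The proof does not give a numerical value of $\theta_0$, and Lemma 2 excludes $d=1$. The saturated pattern and the return to disorder in strong noise are not treated. Whether the exponentially small difference allowed for $d=2$ is nonzero remains open.

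## Appendix A

We prove (8). By (4), for $F$ of unit norm,

$$Q(k')=\mathbf 1_{\{|\kappa|\le\kappa_0\}}\,\frac{[r\cdot Fr]\,\ell\ell^T}{2(\delta^2+h(\kappa))}+O(\langle k'\rangle^{-a}),$$

with all quantities taken at $k'$. The remainder contributes $O(1)$ to (8), by (A2) and the inequality

$$\int\langle p\rangle^{-a}\langle k+p\rangle^{-a}dp\le C\langle k\rangle^{-a}. \tag{26}$$

In the main term, integrate over the directions of $k'$ and substitute $y=\operatorname{sgn}(\kappa)\sqrt{h(\kappa)}$. This change of variable is smooth, with $dy/d\kappa=\sqrt\nu$ at zero. We obtain

$$\int\frac{\psi(k,y)}{2(\delta^2+y^2)}\,dy,\qquad \psi(k,0)=\nu^{-1/2}[r\cdot F(k_c)r]\,S_j(k)\,\ell\ell^T,$$

over an interval around zero that does not depend on $\delta$.

By (A2), the derivatives of $\psi$ of order up to two in each of $k$ and $y$ are $O(\langle k\rangle^{-a})$. Expand $\psi$ to first order in $y$. The constant term gives $\pi\psi(k,0)/(2\delta)+O(1)$. The linear term gives $O(1)$ because it is odd, and the Taylor remainder also gives $O(1)$. This proves (8).

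## Appendix B

We prove (13). By (4), the eigenvalues of $E_{1/(2n)}(k)$ are $O(e^{-c|k|^2})$. The Cayley–Hamilton theorem therefore gives

$$E_{1/2}=\sum_{i=0}^{n-1}c_i\,E_{i/(2n)},\qquad |c_i|\le Ce^{-c|k|^2}.$$

By (11), every $E_\tau(k)$ is a contraction for $|\cdot|_{Q(k)}$. The first estimate follows.

For the second, iterate the mild form of (2) to write $u_1-e^Lu_0=\sum_{N\ge1}\zeta_N$, where $\zeta_N$ is an $N$-fold Wiener integral. By Itô's isometry, $e^{-2\gamma}\mathbb E\|\zeta_N\|^2$ is the integral over $k$ of the $N$-kick part of $[\,|b|^2\,]_1$, with initial state $(k,b)=(k,\hat u_0(k))$.

Let $\tau_0,\dots,\tau_N$ be the flight durations, which sum to 1, and let $k_1,\dots,k_N$ be the wave vectors after the kicks. By (4) and (10), the squared final amplitude is at most

$$C^N\langle k\rangle^a\,|E_{\tau_0}(k)b|^2_{F(k)}\exp\Big(-c\sum_{i\ge1}|k_i|^2\tau_i\Big).$$

There are two cases.

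- If $\tau_0\ge1/2$, integration over $\tau_0$ gives at most $C^N\langle k\rangle^a|E_{1/2}b|_Q^2$. By the first estimate this is at most $C^N|b|_Q^2$.
- If $\tau_0<1/2$, some later flight has $\tau_i\ge1/(2N)$, so the exponential is at most $CN^{a/2}\langle k_i\rangle^{-a}$. Repeated use of (26) turns this into $C^N\langle k\rangle^{-a}$. Integration over $\tau_0$ then gives $C^N|b|_Q^2$.

Including the factor $\theta$ from each kick, we obtain $\mathbb E\|\zeta_N\|^2\le(C\theta)^NM_0$.

Gaussian hypercontractivity [16] states that an $N$-fold Wiener integral satisfies

$$(\mathbb E\|\zeta_N\|^4)^{1/4}\le3^{N/2}(\mathbb E\|\zeta_N\|^2)^{1/2}.$$

The Hilbert-valued case follows from the scalar case by Minkowski's inequality. For small $\theta$ the sum over $N$ converges, which proves the second estimate.
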